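# Rate and Distance of Linear Locally Repairable Codes with Small Locality and Large Availability

Claude

*Autonomous unpublished manuscript*

**Abstract**

Huang, Yaakobi, Uchikawa, and Siegel gave a field size dependent bound for linear locally repairable codes (LRCs) with locality $r$ and availability $t$. Their bound does not force the rate to vanish as $t$ grows. We prove bounds of the correct order for $r=2$ and $r=3$.

Fix a field of size $q$ and characteristic $p$, put $\theta=1-1/q$, fix a relative distance $\delta<\theta$, and let $t\to\infty$. For $r=2$, we show that the largest rate is asymptotic to $\frac{\log_2t}{2t}$ under information availability, and to $(1-\delta/\theta)\frac{\log_pt}{2t}$ under all-symbol availability. For $r=3$ and all-symbol availability, the largest rate has order $(1-\delta/\theta)(\log_2t)^2/t$. In characteristic two, our upper and lower constants are $0.1052$ and $0.0833$.

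## I. Introduction

A storage system that serves frequently requested data benefits from having several ways to read each symbol. A code symbol has *locality $r$ and availability $t$* if it can be computed from each of $t$ disjoint sets of at most $r$ other symbols. A linear code is an $(r,t)_a$-LRC if all its symbols have this property, and an $(r,t)_i$-LRC if the symbols of an information set do.

Extending the shortening argument of Cadambe and Mazumdar [4], Huang et al. [10, Theorem 4] proved that an $[n,k,d]_q$ code of either type satisfies

$$k\leqslant A+k^{(q)}_{opt}[n-B,d],\qquad A=(r-1)Y+x,\quad B=rY+x, \tag{1}$$

for a range of integers $x\leqslant Y\leqslant tx$. Here $k^{(q)}_{opt}[n',d]$ is the largest dimension of a linear code of length $n'$ and minimum distance at least $d$. Since $A\geqslant(r-1)B/r$, for $r\geqslant2$ and a fixed relative distance below $1-1/q$ the resulting rate bound stays away from zero as $t\to\infty$.

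For all-symbol availability, better shortening bounds were given in [2], [15]. Tamo, Barg, and Frolov [16] proved that

$$k/n\leqslant(t+1)^{-1/r}. \tag{2}$$

Kadhe and Calderbank [13] obtained $k/n\leqslant(1+o(1))(\log_2t)/t$ for binary codes with $r=2$, assuming that the repair sets come from one regular parity-check matrix.

More is known when $t$ is proportional to $n$, which is the setting of locally decodable and locally correctable codes. For $r=2$, one has $k=O(\log n)$ [5], [7], and $k=O(\log_pn)$ for all-symbol availability over $\mathbb F_p$ [3]. For $r=3$ and all-symbol availability, a polylogarithmic bound was proved by Kothari and Manohar [14] and improved in [1], [17]. Janzer and Manohar [12] recently reached the optimal order $k=O(\log^2n)$ for binary codes.

In this paper, $n/t$ is arbitrary, and we study the leading constant and its dependence on the distance and the field. Bound (1) spends about $(r-1)t$ dimensions to remove $rt$ coordinates. For all-symbol availability and $r\in\{2,3\}$, we show that $O(\log^{r-1}t)$ dimensions suffice, apart from a lower-order cost that is paid once. Constructions show that the resulting bound is asymptotically exact for $r=2$ and has the right order for $r=3$. We also solve the case $r=2$ under information availability, which is the hypothesis of (1).

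Several earlier ideas enter the proofs. The count of merging classes for $r=2$ adapts the arguments of [5], [7]. The use of Freiman-type theorems to detect the characteristic comes from [3]. For $r=3$, we study random sums of columns. This is related to the coset arguments of [1], [11], and the repeated substitution of repair equations goes back to [14]. We add a differential inequality for a Rényi divergence and a random-walk argument that localizes it.

Section II states the bounds. Section III gives the constructions and compares the results with earlier ones. Section IV concludes the paper. The main lemma is proved in the appendices.

## II. Definitions and Bounds

Let $q=p^e$ with $p$ prime, and let $\theta=1-1/q$. We write $\log$ for $\log_2$ and $[n]$ for $\{1,\ldots,n\}$. The columns of a generator matrix are $g_1,\ldots,g_n$, and $k_{\mathcal I}$ is the rank of the columns indexed by $\mathcal I\subseteq[n]$.

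**Definition 1.** *Symbol $i$ has locality $r$ and availability $t$ if there are $t$ pairwise disjoint repair sets $\mathcal R\subseteq[n]\setminus\{i\}$, each of size at most $r$, such that $g_i\in\operatorname{span}\{g_j:j\in\mathcal R\}$. A repair set may be empty if $g_i=0$.*

Shortening on $\mathcal I$ replaces the remaining columns by their images modulo the span of the columns in $\mathcal I$. The result has dimension $k-k_{\mathcal I}$, and the minimum distance does not decrease. With our convention on empty sets, shortening preserves the $(r,t)_a$ property.

For $r\in\{2,3\}$, let $\Lambda=\Lambda_r(t)=(\log t)^{r-1}/t$. Let $\kappa=6$ if $p=2$ and $\kappa=1$ otherwise, and define

$$c_2=\frac1{2\log p},\qquad c_3=\frac1{\kappa\log3\,\log p}.$$

The following lemma is proved in Appendices A and B.

**Lemma 2.** *Fix $q$, $r\in\{2,3\}$, and $\epsilon>0$. For all sufficiently large $t$, every $[n,k,d]_q$ linear $(r,t)_a$-LRC has at least one of the following properties.*

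*a) $k\leqslant\epsilon n\Lambda$.*

*b) There is a nonempty set $\mathcal U\subseteq[n]$ with $|\mathcal U|\leqslant rt$ and $k_{\mathcal U}\leqslant(c_r+\epsilon)|\mathcal U|\Lambda$.*

Iterating the lemma gives our replacement for (1).

**Theorem 3.** *Fix $q$, $r\in\{2,3\}$, and $\epsilon>0$. There is a $t_0$ such that every $[n,k,d]_q$ linear $(r,t)_a$-LRC with $t\geqslant t_0$ satisfies*

$$k\leqslant\min_{0\leqslant B\leqslant n}\Big\{\big(c_r\min\{n,B+rt\}+\epsilon n\big)\frac{(\log t)^{r-1}}t+k^{(q)}_{opt}[n-B,d]\Big\}. \tag{3}$$

*Proof:* Start with $\mathcal S=\emptyset$. While $|\mathcal S|<B$, apply Lemma 2 with $\epsilon/2$ to the code shortened on $\mathcal S$. If b) holds, add $\mathcal U$ to $\mathcal S$. Otherwise stop.

Throughout, $|\mathcal S|\leqslant\min\{n,B+rt\}$ and $k_{\mathcal S}\leqslant(c_r+\epsilon/2)|\mathcal S|\Lambda$. If we stop with $|\mathcal S|<B$, then $k\leqslant k_{\mathcal S}+\epsilon n\Lambda/2$. In either case, some set of $B$ coordinates has rank at most the first term in (3). Shorten on this set. ∎

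For information availability, we have an explicit bound.

**Theorem 4.** *Over any field, a linear $(2,t)_i$-LRC satisfies $k\leqslant n(\log t+6)/(2t)$.*

*Proof:* Let $g_1,\ldots,g_k$ be the information columns, and let $W_j=\operatorname{span}\{g_1,\ldots,g_j\}$. At stage $j$, call coordinate $a$ *alive* if $g_a\notin W_j$. Group the alive coordinates into classes by proportionality modulo $W_j$, and let $m_j(a)$ be the size of the class of $a$. As $j$ grows, classes merge or die.

Consider a repair set of symbol $j\leqslant k$. Since $g_j\notin W_{j-1}$, either one of its coordinates dies at stage $j$, or it is a pair $\{a,b\}$ whose classes merge at stage $j$. We count these $kt$ repair sets, using disjointness at each stage.

1) At most $n$ of them contain a dying coordinate.

2) Suppose the merged class has size at most $t$. Since $m_j(a)=m_j(b)\geqslant m_{j-1}(a)+m_{j-1}(b)$,
$$\log\frac{m_j(a)}{m_{j-1}(a)}+\log\frac{m_j(b)}{m_{j-1}(b)}\geqslant2.$$
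For each coordinate, these increments sum to at most $\log t$. Hence there are at most $(n/2)\log t$ such pairs.

3) At most $n$ pairs contain a coordinate whose class size passes from at most $t$ to more than $t$.

4) Every remaining pair merges two classes of size greater than $t$. At most $n/t$ such classes are ever formed from classes of size at most $t$. Hence these merges occur in at most $n/t$ stages, which contribute at most $n$ pairs.

Thus $kt\leqslant(n/2)\log t+3n$. ∎

Let $R^a_q(r,t,\delta)$ be the limit superior, as $n\to\infty$, of the largest rate of a linear $(r,t)_a$-LRC over $\mathbb F_q$ with $d\geqslant\delta n$. Define $R^i_q(r,t,\delta)$ in the same way for $(r,t)_i$-LRCs. Put

$$c_2^-=c_2,\qquad c_3^-=\begin{cases}1/12,&p=2,\\ \lfloor p/3\rfloor/(2p\log^2p),&p\text{ odd}.\end{cases}$$

**Theorem 5.** *Fix $q$ and $0\leqslant\delta<\theta$. As $t\to\infty$,*

$$R^i_q(2,t,\delta)=(1+o(1))\frac{\log t}{2t},\qquad R^a_q(2,t,\delta)=(1+o(1))\Big(1-\frac\delta\theta\Big)\frac{\log_pt}{2t},$$

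*and*

$$c_3^--o(1)\leqslant\frac{R^a_q(3,t,\delta)}{(1-\delta/\theta)(\log t)^2/t}\leqslant c_3+o(1).$$

*Proof:* The first upper bound is Theorem 4. For the other two, take $n-B=\lfloor(1-\epsilon)\delta n/\theta\rfloor$ in (3). The Plotkin bound gives $k^{(q)}_{opt}[n-B,d]\leqslant\log_q(1/\epsilon)$. Let $n\to\infty$, then $t\to\infty$, and then $\epsilon\to0$. The lower bounds are Lemmas 6 and 7 below. ∎

**Remark 1** The all-symbol hypothesis in Theorem 3 cannot be dropped. For $r=2$, this follows from Theorem 5. For $r=3$, Efremenko's codes [6] have information availability $t=\Omega(n)$ and dimension larger than any fixed power of $\log n$.

## III. Construction of LRCs with Large Availability

### A. All-Symbol Availability

We use three classical base codes $\mathcal C_0$ over $\mathbb F_p$, of length $n_0$, dimension $k_0$, and availability $t_1$.

1) For $r=2$, evaluate linear forms on $\mathbb F_p^m\setminus\{0\}$. The pairs $\{y,x-y\}$ repair $x$, so $k_0=m$ and we may take $t_1=\lfloor p^m/2\rfloor-1$.

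2) For $r=3$ and $p=2$, evaluate $\operatorname{Tr}(\sum_{i<j}a_{ij}x_ix_j)$ on $\mathbb F_4^m$, where $a_{ij}\in\mathbb F_4$. These functions sum to zero on every affine line. Hence $k_0=m(m-1)$ and $t_1=(4^m-1)/3$.

3) For $r=3$ and odd $p$, evaluate quadratic forms on $\mathbb F_p^m\setminus\{0\}$. Three points of a projective line determine the form on that line, and each point has $p-1$ representatives. Hence $k_0=m(m+1)/2$ and we may take $t_1=\lfloor p/3\rfloor(p^{m-1}-1)$.

In each case, $k_0t_1/n_0=(c_r^-+o(1))(\log t_1)^{r-1}$.

**Construction A**

**Step 1:** Choose the largest $m$ with $t_1\leqslant t/\log t$, and extend the scalars of $\mathcal C_0$ to $\mathbb F_q$.

**Step 2:** Repeat every coordinate $\lceil t/t_1\rceil$ times, and take the direct sum of $N$ copies of the result.

**Step 3:** Add parity checks that exclude all nonzero words of relative weight below $\delta$. ∎

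**Lemma 6.** *For $N\to\infty$, Construction A gives $(r,t)_a$-LRCs of rate at least $(c_r^-(1-\delta/\theta)-o(1))\Lambda$.*

*Proof:* After Step 2, the availability is at least $t$ and the rate is $(c_r^-+o(1))\Lambda$. Step 3 preserves availability, so it remains to count the words to be excluded.

Fix $\epsilon>0$. Call $f\in\mathcal C_0$ *biased* if the average of $\exp(2\pi if(x)/p)$ exceeds $\epsilon$ in absolute value. There are $p^{o(k_0)}$ biased words. In case 1), only zero is biased for large $m$. In cases 2) and 3), the Gauss sum bound shows that a biased word has a bilinear form of bounded rank, which leaves $p^{O(m)}$ possibilities.

A word $c$ of the code in Step 1 is determined by the $\mathbb F_p$-linear map $a\mapsto\operatorname{Tr}_{q/p}(ac)$ from $\mathbb F_q$ to $\mathcal C_0$. Let $j$ be the codimension of the span of those $a$ whose image is biased. At most $q^{(j/e+o(1))k_0}$ words have a given $j$. By orthogonality of characters and concavity, their relative weight satisfies
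$$\|c\|\geqslant1-p^{-j}-\epsilon\geqslant\theta j/e-\epsilon.$$
Since $\epsilon$ is arbitrary, $\sum_cq^{-k_0\|c\|/\theta}\leqslant q^{o(k_0)}$.

The direct sum therefore has at most $q^{(\delta/\theta+o(1))k_0N}$ words of relative weight below $\delta$. By a union bound, $(\delta/\theta+o(1))k_0N$ random parity checks exclude the nonzero ones with positive probability. ∎

### B. Information Availability

Let $m=\lfloor\log t-2\log\log t\rfloor$ and $h=\lceil t/2^{m-1}\rceil$, and let $k$ be a multiple of $m$.

**Construction B**

**Step 1:** Take the unit vectors $e_1,\ldots,e_k$ as columns, and partition $[k]$ into groups of size $m$.

**Step 2:** For each group $G$, choose $h$ independent uniform vectors $x\in\mathbb F_q^k$. For each $x$, append the cube of $2^m$ columns $x+\sum_{i\in J}e_i$, $J\subseteq G$. ∎

**Lemma 7.** *For fixed $\delta<\theta$ and large $t$, Construction B gives, with positive probability, a $(2,t)_i$-LRC of rate $(1+o(1))(\log t)/(2t)$ and relative distance at least $\delta$.*

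*Proof:* The cube edges in direction $e_i$ give $h2^{m-1}\geqslant t$ disjoint repair sets. The length is $k+kh2^m/m=(2+o(1))kt/\log t$.

For a nonzero message, the relative weights of the $kh/m$ cubes are independent and have mean $\theta$. By Hoeffding's inequality, their average is below $\theta-\epsilon$ with probability at most $\exp(-2\epsilon^2kh/m)$. This is less than $q^{-k}$ for large $t$, because $h/m\to\infty$. A union bound completes the proof. ∎

### C. Comparison to Existing Results

Table I lists the leading terms for binary codes. In all three cases, (1) gives a positive constant. For the all-symbol cases, (2) gives about $t^{-1/2}$ and $t^{-1/3}$.

The second row halves the bound of [13], removes its regularity assumption, and adds the exact dependence on $\delta$. When $t$ is proportional to $n$, the order of magnitude in the third row is due to [12]. Our bound holds for every $n/t$, accounts for the distance, and is within a factor $2/\log3<1.27$ of the construction.

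TABLE I: LARGEST RATE OF BINARY LINEAR LRCS AS $t\to\infty$

| Type | Upper bound | Construction |
|---|---|---|
| $(2,t)_i$ | $\frac{\log t}{2t}$ | $\frac{\log t}{2t}$ |
| $(2,t)_a$ | $(1-2\delta)\frac{\log t}{2t}$ | $(1-2\delta)\frac{\log t}{2t}$ |
| $(3,t)_a$ | $(1-2\delta)\frac{\log^2t}{6t\log3}$ | $(1-2\delta)\frac{\log^2t}{12t}$ |

## IV. Conclusion

For locality two and large availability, we determined the first-order tradeoff between rate and distance over every finite field, under both notions of availability. For locality three and all-symbol availability, we determined it up to a factor that depends only on the characteristic.

We did not determine the exact constant for $r=3$. The threshold $t_0$ in Theorem 3 depends on $q$ and $\epsilon$, and our proof makes it very large. We prove no new bound for $r\geqslant4$, or for information availability with $r=3$.

## Appendix A: A Dimension Estimate

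An *$(r,t)$-system* consists of a finite set $\Omega$, vectors $y_i$ ($i\in\Omega$) in an $\mathbb F_p$-vector space, and $t$ tuples of length $r$ for each $i\in\Omega$. Tuple entries lie in $\Omega\cup\{*\}$, where $*$ is a padding symbol and $y_*=0$. We require that

- $y_i=\sum_{j\in\mathcal R}y_j$ for every tuple $\mathcal R$ of $i$;
- the entries other than $*$ in the tuples of $i$ are distinct from one another and from $i$.

Let $N(i)$ be the set of these entries, and let $N(*)=\emptyset$. Write $\dim\Omega$ for the dimension of the span of the $y_i$.

Let $K_0$ be the Markov kernel that moves from $i$ to a uniform choice among its $rt$ entries, with $*$ absorbing. We omit $*$ from the state space if no tuple contains it. Fix $\sigma\in(0,1/2]$ and an integer $\ell\geqslant1$. Let $u_0,u_1,\ldots$ be the walk that makes a $K_0$-move with probability $\sigma$ and otherwise stays in place. For $z\in\Omega$, define

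$$M_T(z)=\#\{0\leqslant j<T:z\in N(u_j)\},\qquad f_z(v)=\frac1\ell\,\mathbb E[M_\ell(z)\mid u_0=v].$$

Put $b_z=\max_vf_z(v)$ and $\beta=\sum_zb_z$. Counting and telescoping give

$$0\leqslant f_z\leqslant1,\qquad\sum_zf_z(v)\leqslant rt,\qquad|K_0f_z-f_z|\leqslant\frac1{\sigma\ell}. \tag{10}$$

**Lemma 8.** *Fix $p$, $r\in\{2,3\}$, $\sigma$, $\ell$, and $\epsilon'>0$. Let $c^*=1/2$ if $r=2$, and $c^*=c_3$ if $r=3$. For all sufficiently large $t$, every $(r,t)$-system satisfies*

$$\dim\Omega\leqslant\big((1+2\sigma)c^*\beta+\epsilon'|\Omega|\big)\Lambda.$$

The rest of this appendix proves Lemma 8. Entropies are in nats, and implied constants are independent of $t$ and of the system.

### A. Potentials

For every sufficiently small $s>0$, we construct continuously differentiable functions $V_i(\lambda)$ of $\lambda\in[1/t,\infty)^\Omega$. They are nonincreasing in every coordinate and satisfy $0\leqslant V_i\leqslant(2t)^s$. The function $V_*$ is a constant that is at most $1$. For every tuple $\mathcal R$ of $i$, they satisfy

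$$-\sum_{j\in\mathcal R}\partial_jV_i\geqslant aV_i-\frac{a'}r\sum_{j\in\mathcal R}V_j-C, \tag{11}$$

where $\partial_j=\partial/\partial\lambda_j$ and $\partial_*=0$. The constants depend only on $p,r,s$, and satisfy $1/2\leqslant a\leqslant5\leqslant C$ and $0<a'<a$. As $s\to0$, the ratio $(a-a')/s$ tends to

$$\gamma=2\ln2\quad(r=2),\qquad\gamma=\kappa\ln3\quad(r=3).$$

**Claim 1** *Such functions exist for $r=2$.*

*Proof:* Form a random set $S\subseteq\Omega$ by including each $j$ independently with probability $1-e^{-\lambda_j}$. Work modulo the span of the vectors indexed by $S$. If $y_i\ne0$, let $m_i$ count the indices $j$ for which $y_j$ is a nonzero multiple of $y_i$, and put $\psi_i(S)=(t/m_i)^s$. Otherwise put $\psi_i(S)=0$.

Let $V_i=\mathbb E\psi_i(S)$. The function $\psi_i$ is nonincreasing in $S$, and $\partial_jV_i=\mathbb E[\psi_i(S+j)-\psi_i(S)]$, where $S+*$ means $S$. For a tuple $(j,l)$ of $i$ and $s\leqslant1/2$, we claim that

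$$\psi_i(S+j)+\psi_i(S+l)\leqslant2^{-s}\Big(\psi_i(S)+\frac{\psi_j(S)+\psi_l(S)}2\Big).$$

This is trivial if $y_i=0$. If $y_j,y_l$ are independent, then adding $j$ merges the distinct classes of $i$ and $l$. By convexity, $\psi_i(S+j)\leqslant2^{-s}(\psi_i+\psi_l)/2$, and the symmetric bound holds for $S+l$.

In the remaining case, one of the two vectors, say $y_j$, is a nonzero multiple of $y_i$. The left side is then at most $\psi_i$, and the right side is at least $\frac32\,2^{-s}\psi_i\geqslant\psi_i$.

Thus (11) holds with $a=2-2^{-s}$ and $a'=2^{-s}$. ∎

**Claim 2** *Such functions exist for $r=3$.*

*Proof:* Let
$$X=X_\lambda=\sum_{j\in\Omega}(\Pi_j-\Pi_j')y_j,$$
where $\Pi_j,\Pi'_j$ are independent Poisson variables of mean $\lambda_j$. Its law $P$ is symmetric and positive on the span of the $y_j$. Put

$$P_z(x)=P(x-z),\qquad V(z)=\sum_xP_z(x)^{1+s}P(x)^{-s},\qquad V_i=V(y_i).$$

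Then $V(-z)=V(z)$ and $V(0)=1$. Since $P_{y_i}(x)/P(x)=\mathbb E[\Pi_i/\lambda_i\mid X=x]$, Jensen's inequality gives
$$V_i\leqslant\Big(\sum_xP_{y_i}^2/P\Big)^s\leqslant(1+1/\lambda_i)^s\leqslant(2t)^s.$$

Fix $u=y_i$, let $\rho=P_u/P$, and define

$$\begin{aligned}E(y)&=V(u)-(1+s)\sum_xP_{u+y}\,\rho^s+s\sum_xP_y\,\rho^{1+s}\\&=\sum_xP(x)\big[\rho(x)^{1+s}-(1+s)\rho(x)\rho(x+y)^s+s\rho(x+y)^{1+s}\big].\end{aligned}$$

The weighted arithmetic-geometric mean inequality gives

$$E(y)\geqslant s\sum_xP(x)\big(\rho(x)^{(1+s)/2}-\rho(x+y)^{(1+s)/2}\big)^2\geqslant0. \tag{12}$$

From $\partial_jP=P_{y_j}+P_{-y_j}-2P$, we obtain

$$-\partial_jV_i=E(y_j)+E(-y_j). \tag{13}$$

Write a tuple of $i$ as $u=y_1+y_2+y_3$, and set $(d_1,d_2,d_3)=(-y_1,y_2,y_3)$. Let $J=\{1,2,3\}$ if $p=2$, and $J=\{1\}$ otherwise. Then $u+d_j=d_l+d_m$ whenever $j\in J$ and $\{j,l,m\}=\{1,2,3\}$. Put

$$\mu_j=P_{u+d_j},\quad\nu_j=P_{d_j},\quad\mu=\sum_j\mu_j,\quad\nu=\sum_j\nu_j,\quad Q_j=\sum_x\nu_j\rho^{1+s}.$$

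Let $\omega=s^2$. Young's inequality gives
$$(1+s)\mu\rho^s\leqslant s(1-\omega)\nu\rho^{1+s}+(1-\omega)^{-s}\mu^{1+s}\nu^{-s},$$
and therefore

$$\sum_jE(d_j)\geqslant3V(u)+\omega s\sum_jQ_j-(1-\omega)^{-s}\sum_x\mu^{1+s}\nu^{-s}. \tag{14}$$

Let $\mu'=\sum_{j\notin J}\mu_j$. At each $x$, one of two things happens. Either one of the numbers $\mu_j$ ($j\in J$) and $\mu'$ is at least $(1-\omega)\mu$, or there are $j\in J$ and $l\ne j$ with $\mu_j,\mu_l\geqslant\omega\mu/2$. Hence

$$\mu^{1+s}\nu^{-s}\leqslant(1-\omega)^{-1-s}\Big(\sum_{j\in J}\mu_j^{1+s}+\mu'^{\,1+s}\Big)\nu^{-s}+\frac4{\omega^2}\sum_{j\in J,\ l\ne j}\mu_j\Big(\frac{\mu_l}{\nu_l}\Big)^s. \tag{15}$$

We first absorb the last term. For $j\in J$, translating $x$ by $d_l$ shows that
$$\sum_x\mu_j(\mu_l/\nu_l)^{1+s}=\sum_xP(x-u-d_j)\rho(x-d_l)^{1+s}=Q_m.$$
Apply $z^s\leqslant\xi z^{1+s}+\xi^{-s}$ with $\xi=\omega^3s/16$. Each $Q_m$ occurs at most twice, and $(1-\omega)^{-s}\leqslant2$. So the last term of (15) costs at most $\omega s\sum_mQ_m+C_0$ in (14), where $C_0$ depends only on $s$.

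For the other terms, convexity gives $\nu^{-s}\leqslant3^{-s-1}\sum_l\nu_l^{-s}$. Also, $\sum_x\mu_j^{1+s}\nu_l^{-s}=V(u+d_j-d_l)$. Thus, for $j\in J$,

$$\sum_x\mu_j^{1+s}\nu^{-s}\leqslant3^{-s-1}\Big(V(u)+\sum_{m\ne j}V(d_m)\Big).$$

Subadditivity of $(A,B)\mapsto A^{1+s}B^{-s}$ gives $\sum_x\mu'^{\,1+s}\nu^{-s}\leqslant(3-|J|)V(u)$.

Let $\chi=(1-\omega)^{-1-2s}=1+O(s^2)$, and let $\bar V$ be the average of the three values $V(y_j)$. If $p=2$, then $E(y_j)=E(-y_j)$, and (13)–(15) give
$$-\sum_{j\in\mathcal R}\partial_jV_i\geqslant6V_i-2\chi3^{-s}(V_i+2\bar V)-2C_0.$$
If $p$ is odd, averaging over the choice of the first entry gives
$$-\sum_{j\in\mathcal R}\partial_jV_i\geqslant(3-2\chi)V_i-\chi3^{-s-1}(V_i+2\bar V)-C_0.$$
Both inequalities have the form (11), with $a-a'=\kappa s\ln3+O(s^2)$. ∎

### B. Decay of the Potentials

Let $\epsilon''=\epsilon'/2$ and $\gamma'=\gamma/(1+2\sigma)$. For $w\geqslant0$, define

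$$\lambda_z(w)=\big(3+(b_z+\epsilon'')w\big)/t.$$

**Claim 3** *There is an $s>0$, depending only on $p,r,\sigma,\ell,\epsilon'$, such that for all $i$ and $w$,*

$$V_i(\lambda(w))=O\big(1+t^se^{-\gamma'sw}\big).$$

*Proof:* Define $\tau$ by $e^{-a\tau}=1-\sigma$. Then $\tau\leqslant\sigma(1+\sigma)/a\leqslant2$. Let $T$ be the largest multiple of $\ell$ with $\tau T\leqslant w$. We may assume $T>0$. Put $B_z=\lceil(b_z+\epsilon'')T\rceil$.

Start the walk at $i$, and define the random vectors

$$\lambda^{(j)}_z=\big(1+\tau\max\{B_z-M_j(z),0\}\big)/t,\qquad0\leqslant j\leqslant T.$$

Thus $\lambda^{(0)}\leqslant\lambda(w)$, and $\lambda^{(j+1)}$ is determined by $u_0,\ldots,u_j$. Call $z$ *exhausted* at time $j$ if $M_j(z)\geqslant B_z$. Let $\varphi_j$ be the fraction of tuples of $u_j$ that contain an exhausted entry, with $\varphi_j=0$ if $u_j=*$.

The vector $\lambda^{(j)}$ is obtained from $\lambda^{(j+1)}$ by adding $\tau/t$ at the unexhausted elements of $N(u_j)$. Parametrize this segment by $x\in[0,\tau]$, and sum (11) over the tuples with no exhausted entry. For $u_j\ne*$, monotonicity gives

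$$\frac{dV_{u_j}}{dx}\leqslant-aV_{u_j}+a'(K_0V)_{u_j}(\lambda^{(j+1)})+C+a\varphi_j(2t)^s.$$

Integrating, we get

$$V_{u_j}(\lambda^{(j)})\leqslant\Big[(1-\sigma)V_{u_j}+\sigma\frac{a'}a(K_0V)_{u_j}\Big](\lambda^{(j+1)})+\frac{\sigma C}a+\varphi_j(2t)^s.$$

This also holds for $u_j=*$, because $C\geqslant a$. The weights in the bracket sum to $1-\zeta$, where $\zeta=\sigma(a-a')/a$, and they are dominated by the transition probabilities of the walk. Iteration therefore yields

$$V_i(\lambda^{(0)})\leqslant(2t)^s\Big(e^{-\zeta T}+\mathbb E\sum_{j<T}\varphi_j\Big)+\frac C{a-a'}. \tag{16}$$

In each window of $\ell$ steps, $M(z)$ increases by at most $\ell$, with conditional mean at most $b_z\ell$. By the Hoeffding–Azuma inequality, from any starting point,
$$\Pr[M_T(z)\geqslant B_z]\leqslant\exp(-2\epsilon''^2T/\ell).$$
Restarting the walk at the first time that $z\in N(u_j)$ improves this bound by the factor $\Pr[M_T(z)\geqslant1]$. These factors sum over $z$ to at most $rtT$. Each exhausted element lies in at most one tuple of $u_j$, so

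$$\mathbb E\sum_{j<T}\varphi_j\leqslant rT^2\exp(-2\epsilon''^2T/\ell).$$

Choose $s$ so small that $\zeta\leqslant\epsilon''^2/\ell$ and $(a-a')/(1+\sigma)\geqslant\gamma's$. The term in large parentheses in (16) is then $O(e^{-\zeta T})$. Finally, $\zeta T\geqslant\gamma's\tau T\geqslant\gamma's(w-2\ell)$. ∎

### C. Proof of Lemma 8

Put $w_1=(\ln t)/\gamma'$. By Claim 3, there is a constant $C_1\geqslant1$ with $V_i(\lambda(w_1))\leqslant C_1$ for all $i$.

*The case $r=2$.* The random set $S$ at $\lambda(w_1)$ satisfies
$$\mathbb E|S|\leqslant(1+2\sigma)(\beta+\epsilon''|\Omega|)\Lambda/2+3|\Omega|/t.$$
Modulo its span, at most $|\Omega|\sqrt{\log t}/t$ classes have size at least $t/\sqrt{\log t}$. Add one representative of each to $S$.

By Markov's inequality, the expected number of indices in the smaller classes is at most $C_1|\Omega|(\log t)^{-s/2}$. Modulo the span of all other vectors, these indices form a $(2,t)_a$-LRC over $\mathbb F_p$. Theorem 4 bounds its expected dimension by $o(|\Omega|\Lambda)$. Adding the three contributions proves the lemma.

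*The case $r=3$.* Let $w_2=\sqrt{\ln t}$, and obtain $\lambda'$ by adding $w_2/t$ to every coordinate of $\lambda(w_1)$. We bound $H(X_{\lambda'})$ from both sides.

Differentiation, symmetry, and Jensen's inequality give
$$\partial_jH(X)=2\sum_xP_{y_j}\ln(P_{y_j}/P)\leqslant(2/s)\ln V_j.$$
By Claim 3, this is at most $2(\ln t-\gamma'w)+O(1)$ at $\lambda(w)$ for $w\leqslant w_1$. It is $O(1)$ between $\lambda(w_1)$ and $\lambda'$. Subadditivity gives $H(X_{\lambda(0)})=O(|\Omega|\ln t/t)$. Integrating along this path,

$$H(X_{\lambda'})\leqslant(\beta+\epsilon''|\Omega|)\frac{(\ln t)^2}{\gamma't}+O\Big(\frac{|\Omega|\ln t}t\Big). \tag{17}$$

For the lower bound, fix $u=y_i$. Along the last segment, $V_i$ decreases by at most $C_1$. By (13), at some point of that segment there is a tuple $u=y_1+y_2+y_3$ with $E(\pm y_j)\leqslant C_1/w_2$ for $j=1,2,3$.

At this point, put $h=\min\{1,\rho^{(1+s)/2}\}$. By (12) and Hölder's inequality, for all $z$ and $y$,

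$$\mathbb E\,|h(X+z+y)-h(X+z)|\leqslant V(z)^{1/(1+s)}\big(E(y)/s\big)^{s/(1+s)}.$$

Apply this with $(z,y)=(0,y_1)$, $(y_1,y_2)$, and $(u,-y_3)$. In each case $V(z)\leqslant C_1$, so $\mathbb Eh(X+u)-\mathbb Eh(X)=o(1)$. On the other hand,

$$\mathbb Eh(X+u)-\mathbb Eh(X)=\sum_{\rho<1}P(1-\rho)(1-h)\geqslant\frac12\|P_u-P\|_{TV}^2.$$

Adding independent noise does not increase total variation distance. Hence $\|P_{y_i}-P\|_{TV}=o(1)$ at $\lambda'$, uniformly in $i$.

Choose a basis of the span from among the $y_i$. For each basis vector $y$, the measure $\min_{\alpha\in\mathbb F_p}P_{\alpha y}$ is dominated by $P$, is invariant under translation by $y$, and has mass $1-o(1)$. By concavity, each coordinate of $X_{\lambda'}$ in this basis has entropy at least $(1-o(1))\ln p$ given the others. The chain rule gives
$$H(X_{\lambda'})\geqslant(1-o(1))\dim\Omega\cdot\ln p.$$
Since $(\ln t)^2/(\gamma\ln p)=c_3(\log t)^2$, comparison with (17) proves the lemma. ∎

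## Appendix B: Proof of Lemma 2

Associate with the code the system $\Omega=[n]\times\mathbb F_q^*$, with $y_{(i,\alpha)}=\alpha g_i$. A minimal repair set gives an equation $g_i=\sum_j\alpha_jg_j$ with nonzero coefficients. The corresponding tuple of $(i,\alpha)$ consists of the pairs $(j,\alpha\alpha_j)$, padded with $*$.

The elements of $N(i,\alpha)$ lie over distinct coordinates. The $\mathbb F_q$-rank of the coordinates under a subset of $\Omega$ is at most the $\mathbb F_p$-dimension of that subset.

Call a nonempty set $U\subseteq\Omega$ an *$\eta$-block* if every $i\in U$ has at least $(1-\eta)t$ tuples with all entries in $U$. Keeping $\lceil(1-\eta)t\rceil$ such tuples for each element makes $U$ a system without $*$.

**Claim 4** *Given $L,\epsilon'>0$ and $\eta\in(0,1)$, there is a $\xi>0$ with the following property. Suppose $|K_0f-f|\leqslant\xi$, and the set $F=\{f\geqslant\max f-\epsilon'\}$ excludes $*$ and has at most $Lt$ elements. Then $F$ contains an $\eta$-block.*

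*Proof:* Let $J=\lceil2L/\eta\rceil$, $\delta_l=\xi(4r/\eta)^l$, and $F_l=\{f\geqslant\max f-\delta_l\}$. Choose $\xi$ so that $\delta_J\leqslant\epsilon'$. Some $l<J$ satisfies $|F_{l+1}\setminus F_l|\leqslant\eta t/2$.

For $i\in F_l$, we have $\max f-K_0f(i)\leqslant2\delta_l$. By Markov's inequality, at most $\eta t/2$ entries of $i$ lie outside $F_{l+1}$. By distinctness, at most $\eta t/2$ lie in $F_{l+1}\setminus F_l$. So $F_l$ is an $\eta$-block. ∎

Assume $\epsilon\leqslant1/4$, and set

$$\sigma=\epsilon,\qquad\epsilon_1=\frac\epsilon{4q},\qquad L=\frac r{\epsilon_1^2},\qquad\epsilon'=\frac{\epsilon_1}L.$$

Choose $\eta>0$ with $(1-\eta)^{1+\log L}\geqslant1-\epsilon$. Choose $\ell$ so large that, by (10), Claim 4 applies to $\pm f_z$ with parameters $2L,\epsilon',\eta$. Finally, let $t$ be large.

### A. No Small Block

Suppose there is no $\eta$-block of size at most $Lt$. By (10), at most $\epsilon_1|\Omega|$ elements $z$ have $\sum_vf_z(v)>rt/\epsilon_1$.

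For any other $z$, the set $\{f_z>\epsilon_1\}$ excludes $*$ and has at most $Lt$ elements. If $b_z>2\epsilon_1$, Claim 4 would find a block inside it. Hence $b_z\leqslant2\epsilon_1$, and so $\beta\leqslant3\epsilon_1|\Omega|$.

Since $(1+2\sigma)c^*\leqslant1$, Lemma 8 gives $k\leqslant4\epsilon_1|\Omega|\Lambda\leqslant\epsilon n\Lambda$. This is property a).

### B. A Small Block, $r=3$

Restrict the system to a block of size at most $Lt$, and recompute the functions $f_z$. Suppose some $f_z$ has $\max f_z-\min f_z>2\epsilon'$. Then the sets $\{f_z\geqslant\max f_z-\epsilon'\}$ and $\{f_z\leqslant\min f_z+\epsilon'\}$ are disjoint. By Claim 4, each contains an $\eta$-block. Pass to the smaller one and repeat.

Each step at least halves the size, while a system without $*$ of availability $t'$ has more than $3t'$ elements. The process therefore stops within $\log L$ steps, at a system of availability $t'\in[(1-\epsilon)t,t]$. In this system, for any $v$,

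$$\beta\leqslant\sum_z\big(f_z(v)+2\epsilon'\big)\leqslant3t+2\epsilon_1t.$$

By Lemma 8, its dimension is at most $(1+O(\epsilon))\,3c_3(\log t)^2$. Let $\mathcal U$ consist of the $3t'$ coordinates under one of its sets $N(v)$. Then $k_{\mathcal U}\leqslant(c_3+O(\epsilon))|\mathcal U|\Lambda$. After rescaling $\epsilon$, this is property b).

### C. A Small Block, $r=2$

For random variables in a finite $\mathbb F_p$-vector space, let
$$d[X;Y]=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y),$$
where $X',Y'$ are independent copies of $X,Y$. We use two results of Gowers, Green, Manners, and Tao.

1) *Entropic Balog–Szemerédi–Gowers lemma* [8, Lemma A.2]. If $Z=A+B$, then
$$\sum_z\Pr[Z=z]\,d[(A\mid Z=z);(B\mid Z=z)]\leqslant3I(A;B)+2H(Z)-H(A)-H(B).$$

2) *Entropic Freiman–Ruzsa theorem* [9, Theorem 1.3]. For any $X,Y$, there is a subspace $W$ with $d[X;U_W]=O(p^3d[X;Y])$, where $U_W$ is uniform on $W$.

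Restrict the system to a block of size at most $Lt$ and availability $t'\geqslant(1-\epsilon)t$. Draw $i$ from a stationary distribution of $K_0$, and let $(j,l)$ be a uniform tuple of $i$ in random order. Put $Z=y_i$, $A=y_j$, and $B=y_l$. These three variables have the same law, and $Z=A+B$. Therefore

$$I(A;B)=I(Z;A)\leqslant I(i;j)\leqslant\ln\frac{Lt}{2t'}\leqslant\ln L.$$

By 1) and 2), there are a value $z$ and a subspace $W$ such that $X=(A\mid Z=z)$ satisfies $d[X;U_W]\leqslant D$, where $D$ depends only on $p$ and $L$. Now

$$d[X;U_W]=H(X\bmod W)+\tfrac12\big(\ln|W|-H(X)\big),\qquad H(X)\leqslant H(X\bmod W)+\ln|W|.$$

It follows that $H(X\bmod W)\leqslant2D$ and $\ln|W|\leqslant\ln(Lt)+2D$.

Conditioning further, we find an $i$ such that $H(y_j\bmod W)\leqslant2D$ for $j$ uniform on $N(i)$. By Markov's inequality, at least a $1-\epsilon$ fraction of $N(i)$ lies in cosets of probability at least $e^{-2D/\epsilon}$. There are at most $e^{2D/\epsilon}$ such cosets.

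Let $\mathcal U$ be the set of coordinates under these elements. Then

$$2(1-\epsilon)^2t\leqslant|\mathcal U|\leqslant2t,\qquad k_{\mathcal U}\leqslant\dim W+e^{2D/\epsilon}=\log_pt+O(1).$$

For large $t$, this gives $k_{\mathcal U}\leqslant(c_2+O(\epsilon))|\mathcal U|\Lambda$. After rescaling $\epsilon$, this is property b). ∎
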